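\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\RU}{\mathrm{U}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\AI}{\mathrm{AI}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\e}[1]{\wedge^{#1}}

\title{The poles of the exterior cube $L$-function of $\GU_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

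\begin{document}

\begin{abstract}
We determine all poles of the partial twisted exterior cube $L$-function for the tempered spectrum of every unitary similitude group in six variables. The only possible pole is a simple one at $s=1$, and it is characterized by unitary automorphic induction from three variables. This settles a conjecture of L.~Zhang: it is true once the quadratic algebra defining the smaller group is corrected, and examples show that the correction is necessary. For generic cuspidal representations we also prove that the complete $L$-function is entire, except in the induced case, where it has exactly two poles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E/F$ be a quadratic extension of number fields, with conjugation $c$ and quadratic character $\delta=\delta_{E/F}$. Write $\BA$ and $\BA_E$ for the adeles of $F$ and $E$. For a Hermitian space $V$ of dimension $6$ over $E$, let $\GU(V)$ be its similitude group and $\lambda$ the similitude character. The quasi-split form is denoted by $G=\GU_6$. These groups have a common $L$-group, which carries a $20$-dimensional representation $\e3$.

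Let $\pi$ be a discrete automorphic representation of $\GU(V)(\BA)$ with unitary central character $\omega_\pi$. As in \cite{Z}, we say that $\pi$ lies in the \emph{tempered spectrum} if its Arthur parameter is generic (see Section~\ref{sec:bc}); the Ramanujan conjecture is not assumed. For a unitary Hecke character $\chi$ of $F$, put
\[
\omega=\omega_\pi|_{\BA^\times}\cdot\chi^2 .
\]
After an imaginary shift in $s$, we always assume that $\omega$ is trivial on $\BR_{>0}\subset\BA^\times$. The letter $S$ stands for a sufficiently large finite set of places. Our object is $L^S(s,\pi,\e3\otimes\chi)$.

For $\GL_6$, Ginzburg and Rallis \cite{GR} located the possible poles of the exterior cube $L$-function, and Yamana \cite{Y} showed that a pole comes from automorphic induction from $\GL_3$. Ikeda \cite{I} had earlier solved the same problem for triple products. Zhang \cite[Theorem 1.1]{Z} carried the Ginzburg--Rallis integral over to $\GU_6$. He proved, for generic cuspidal $\pi$, that $L^S(s,\pi,\e3\otimes\chi)$ has at most simple poles at $0$ and $1$, and none unless $\omega=\delta_{E^+/F}$ for a quadratic field $E^+$. He extended this to the tempered spectrum conditionally on a classification for $\GU_6$. He also conjectured \cite[Conjecture 1.2]{Z} that a pole at $s=1$ is characterized by automorphic induction from a unitary similitude group in three variables over $E^+$, or from $\mathrm{G}(\RU_3\times\RU_3)$ if $E^+=E$. He checked this when $E^+=E$ and the base change of $\pi$ is a sum of two cuspidal representations of $\GL_3$.

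To see which group should occur, write $\BC^6=V_1\oplus V_2$ with $\dim V_i=3$. A pole ought to mean that the parameter of $\pi$ fixes a generic vector of $\e3V_1\oplus\e3V_2$. The character $\omega$ then records whether the lines $\e3V_1$ and $\e3V_2$ are interchanged. However, the outer automorphism of $\GL_6$ preserves both lines and interchanges $\GL(V_1)$ and $\GL(V_2)$. Thus the two factors $\GL_3$ are permuted according to $\omega\delta$.

Accordingly, if $\omega=\delta_{E^+/F}$, let $L$ be the quadratic \'etale $F$-algebra attached to $\omega\delta$, and put $K=E\otimes_FL$. Let $\GU^\circ_{K/L}(3)$ be the $F$-group of those similitudes of the split $K/L$-Hermitian space of rank $3$ whose multiplier lies in $\BG_{m,F}$. For $E^+=E$ it is $\mathrm{G}(\RU_3\times\RU_3)$. Its center contains $\Res_{E^+/F}\BG_m$. For a cuspidal representation $\tau$ of this group, let $i_F(\omega_\tau)$ be the automorphic induction of $\omega_\tau|_{\BA_{E^+}^\times}$ to $\GL_2(\BA)$. The automorphic induction $i_{L/F,\xi}$ is defined in Section~\ref{sec:Lhom} by matching Satake parameters at almost all places.

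\begin{thm}\label{thm:main}
Let $\pi$ lie in the tempered spectrum of $\GU(V)$, with $\dim V=6$. Then $L^S(s,\pi,\e3\otimes\chi)$ is meromorphic on $\BC$ and holomorphic for $s\ne1$. It has a pole at $s=1$ if and only if
\begin{enumerate}
\item[(a)] $\omega$ is a nontrivial quadratic character $\delta_{E^+/F}$, and
\item[(b)] $\pi$ is an automorphic induction $i_{L/F,\xi}(\tau)$ of a cuspidal representation $\tau$ in the tempered spectrum of $\GU^\circ_{K/L}(3)$ such that $L(s,i_F(\omega_\tau)\otimes\chi)$ has a pole at $s=1$.
\end{enumerate}
In this case the pole is simple, $\tau$ may be chosen generic, and
\begin{equation}\label{eq:factor}
L^S(s,\pi,\e3\otimes\chi)=\zeta^S_{E^+}(s)\,L^S(s,\tau_K,\As_{K/E^+}),
\end{equation}
where $\tau_K$ is the base change of $\tau|_{\RU_3}$ to $\GL_3(\BA_K)$.
\end{thm}

For $E^+=E$ this criterion is the conjectured one. For every $E^+\ne E$, the conjecture as stated in \cite{Z} is false (Proposition~\ref{pro:example}), and Theorem~\ref{thm:main} is its corrected form.

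When $\pi$ is generic, Shahidi \cite{Sh90} defines local factors at all places, and one can ask about the complete $L$-function. Its holomorphy does not follow formally from that of $L^S$, because the known bounds towards the Ramanujan conjecture allow the local factors to have poles with $\Re(s)\geq\frac12$.

\begin{thm}\label{thm:complete}
Let $\pi$ be a generic cuspidal automorphic representation of $\GU_6(\BA)$. The complete $L$-function $L(s,\pi,\e3\otimes\chi)$ is entire unless \textup{(a)} and \textup{(b)} hold. If they hold, its poles are exactly $s=0$ and $s=1$, and both are simple.
\end{thm}

The main difficulty in the criterion is a sign. At an inert place, base change determines the Satake parameter of $\pi$ only up to a sign, and the exterior cube factor depends on that sign. So base change alone cannot identify $\pi$ as an automorphic induction. We follow Kim's idea \cite{K99} of exploiting the unitarity of residual representations, here on the quasi-split group of type $E_6$. Its relative root system has two root lengths, and unitarity gives an inequality involving the long roots alone. At $s=1$ the inequality says that the square of a real number is $\leq0$. The resulting equation fixes the sign. It also expresses the ratio of the $L$-functions of $\e3$ and $\e3\otimes\delta$ through Asai $L$-functions, which reduces the problem to counting poles on general linear groups.

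For cuspidal representations of $\GU_6$ this proof of the criterion does not require $\pi$ to be generic. Theorem~\ref{thm:complete} uses Zhang's integral representation. The remaining assertions of Theorem~\ref{thm:main} use the stable trace formula and the classification for unitary groups \cite{Mok,KMSW}, whose last outstanding inputs are supplied in the preprints \cite{AGIKMS,HD}. Representations with non-generic Arthur parameter are not treated.

Here is the plan. Section~\ref{sec:unram} contains the unramified formulas and the standard results we use. Section~\ref{sec:E6} derives the local consequences of a pole, and Section~\ref{sec:count} determines the base change. In Section~\ref{sec:AI} we prove the criterion and give the counterexamples. Theorem~\ref{thm:complete} is proved in Section~\ref{sec:complete}, and the proof of Theorem~\ref{thm:main} is finished in Section~\ref{sec:transfer}.

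\section{Unramified local $L$-functions and base change}\label{sec:unram}

We write $\pi\otimes\chi$ for $\pi\otimes(\chi\circ\lambda)$. Twisting $\pi$ and $\tau$ simultaneously, we assume from now on that $\chi=1$. If $\nu$ is a Hecke character of a field and $k$ is an extension of that field, $\nu_k$ is the composite of $\nu$ with the norm from $k$. For a meromorphic function $f$, let $p(f)=-\mathrm{ord}_{s=1}f$.

\subsection{Local $L$-factors}
Let $\Phi_n$ be the antidiagonal matrix with entries $1,-1,1,\dots$. The elements of $W_F\smallsetminus W_E$ act on $\widehat G=\GL_6(\BC)\times\GL_1(\BC)$ by
\[
\sigma(g,a)=(\Phi_6\,{}^tg^{-1}\Phi_6^{-1},\,a\det g).
\]
Put $e_{ijk}=e_i\wedge e_j\wedge e_k$. In the representation $\e3$, the element $(g,a)$ acts by $a\e3g$, and $\sigma$ fixes $e_{123}$. Then $\sigma$ fixes the eight vectors $e_{ijk}$ with $\{i,j,k\}\cap\{7-i,7-j,7-k\}=\emptyset$ and permutes the other twelve weight lines in pairs. The wedge pairing is preserved up to the factor $a^2\det g$, which corresponds to $\omega$.

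Let $v\notin S$, with uniformizer $\varpi$ and residue cardinality $q$. Put $X=q^{-s}$, and let $t_v$ be the Satake parameter of $\pi_v$. If $v$ splits in $E$, define $P_v(X)=\det(1-X\e3(t_v))$. If $v$ is inert, then
\[
t_v=(\diag(x_1,x_2,x_3,1,1,1),x_0)\sigma,\qquad \omega(\varpi)=x_0^2x_1x_2x_3 .
\]
The $x_i$ are defined up to the Weyl group, which is generated by the permutations of $x_1,x_2,x_3$ and by $(x_0,x_1)\mapsto(x_0x_1,x_1^{-1})$. As in \cite[\S3.2]{Z},
\begin{equation}\label{eq:PQ}
L(s,\pi_v,\e3)^{-1}=P_v(X)Q_v(X^2),\qquad
P_v(X)=\prod_{J\subset\{1,2,3\}}\Bigl(1-x_0\prod_{j\in J}x_j\cdot X\Bigr).
\end{equation}
Here $P_v$ comes from the eight $\sigma$-stable weight lines, and the polynomial $Q_v$ from the others.

Since $\pi_v$ is unitary, the multiset of reciprocal roots of $P_v$ is stable under $u\mapsto\bar u^{-1}$. It is also stable under $u\mapsto\omega(\varpi)u^{-1}$. Hence, for $v$ split or inert, $P_v$ is real and palindromic if $\omega_v=1$.

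At an inert place, the base change of $\pi_v$ is given by the multiset $\{x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}\}$ and the number $\omega(\varpi)$. This multiset is stable under complex conjugation.

\begin{lm}\label{lm:sign}
Let $v\notin S$ be inert.
\begin{enumerate}
\item The base change determines $t_v$ up to $x_0\mapsto-x_0$. The base change and $P_v$ together determine $t_v$.
\item If $\omega_v=1$, then $P_v(1)\geq0$, with equality if and only if
\begin{equation}\label{eq:G2}
P_v(X)=(1-X)^2\prod_{i=1}^3(1-x_iX)(1-x_i^{-1}X).
\end{equation}
\end{enumerate}
\end{lm}

\begin{proof}
(1) The first claim is clear. If $x_0$ and $-x_0$ give the same $P_v$, its linear coefficient $-x_0\prod_{i=1}^3(1+x_i)$ vanishes. Then some $x_i$ equals $-1$, and the corresponding Weyl reflection changes $x_0$ into $-x_0$.

(2) Put $u_0=x_0x_1x_2x_3$ and $u_i=x_0x_i$ for $i=1,2,3$. Then $u_0u_1u_2u_3=1$, and the reciprocal roots of $P_v$ are the $u_j^{\pm1}$. Therefore $P_v(1)=\kappa^2$, where
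\[
\kappa=\prod_{j=0}^3(1-u_j)=2-\sum_{j=0}^3(u_j+u_j^{-1})+\sum_{i=1}^3(x_i+x_i^{-1})
\]
is real. If $P_v(1)=0$, we can use the Weyl group to arrange $x_0=1$. Then $x_1x_2x_3=1$, which gives \eqref{eq:G2}. The converse is obvious.
\end{proof}

\subsection{Base change}\label{sec:bc}
Let $\rho$ and $\rho'$ be unitary cuspidal representations of general linear groups, with $\rho$ on $\GL_n$, and let $\nu$ be a unitary Hecke character. We use the following facts \cite{JS81,JS90,Sh81,Sh97,GRS}.
\begin{itemize}
\item The number $p(L^S(s,\rho\times\rho'^\vee))$ is $1$ if $\rho\cong\rho'$, and is $0$ otherwise.
\item Twisted Asai and twisted exterior square $L$-functions of $\rho$ have $p\in\{0,1\}$.
\item If $L^S(s,\rho,\e2\otimes\nu)$ has a pole at $1$, then $n$ is even and $\omega_\rho\nu^{n/2}=1$.
\item Over $E$, call $\rho$ \emph{conjugate symplectic} if $L^S(s,\rho,\As\otimes\delta)$ has a pole at $1$, and \emph{conjugate orthogonal} if $L^S(s,\rho,\As)$ has one. Exactly one of these holds if $\rho^c\cong\rho^\vee$, and neither holds otherwise. In the symplectic case $\omega_\rho|_{\BA^\times}=\delta^n$.
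\end{itemize}

By definition, $\pi$ is in the tempered spectrum if it has a weak base change $\Pi\otimes\eta$ to $\GL_6(\BA_E)\times\GL_1(\BA_E)$ with
\begin{equation}\label{eq:Pi}
\Pi=\Pi_1\boxplus\dots\boxplus\Pi_k,
\end{equation}
where the $\Pi_i$ are distinct conjugate symplectic cuspidal representations of $\GL_{n_i}(\BA_E)$. In three variables one replaces ``symplectic'' by ``orthogonal''. We have $\eta=\omega_\pi^c$, and
\begin{equation}\label{eq:eta}
\omega_\Pi=\eta^c/\eta,\qquad \eta|_{\BA^\times}=\omega,\qquad \omega_\Pi\eta^2=\omega_E .
\end{equation}
Every generic cuspidal representation of $G(\BA)$ is in the tempered spectrum \cite{KK05,KK08}. Conversely, any $\Pi$ as in \eqref{eq:Pi} descends to a generic cuspidal representation of $\RU_6(\BA)$, and likewise for $\RU_3$ \cite{GRS}. If moreover $\omega_\Pi=\eta^c/\eta$, then $\Pi\otimes\eta$ is the base change of a generic cuspidal representation of $G(\BA)$ \cite[Proposition 5.5]{KK08}. Finally,
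\begin{equation}\label{eq:bcL}
L^S(s,\Pi,\e3\otimes\eta)=L^S(s,\pi,\e3)\,L^S(s,\pi,\e3\otimes\delta).
\end{equation}

\subsection{The algebra $K$}
Given $E^+$, define $L$ and $K$ as in the introduction. Let $\vartheta$, $\beta$ and $\alpha=\vartheta\beta$ be the involutions of $K$ with fixed algebras $E$, $L$ and $E^+$. Write $\AI$ for automorphic induction from $K$ to $E$. If $E^+=E$, then $K=E\times E$ and a representation of $\GL_3(\BA_K)$ is a pair $\Sigma=(\Sigma_1,\Sigma_2)$. In that case $\AI(\Sigma)=\Sigma_1\boxplus\Sigma_2$, and the Asai $L$-function for $K/E^+$ is $L(s,\Sigma_1\times\Sigma_2^c)$.

In either case, suppose that $\Pi=\AI(\Sigma)$, and put $\mu=\omega_\Sigma\eta_K$. Decomposing $\e3(V_1\oplus V_2)$ and using $\e2V_i=V_i^\vee\otimes\det V_i$, we find
\begin{equation}\label{eq:AIL}
L^S(s,\Pi,\e3\otimes\eta)=L^S(s,\mu)\,L^S(s,(\Sigma^\vartheta\otimes\mu)\times\Sigma^\vee).
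\end{equation}
By \eqref{eq:eta}, $\mu\mu^\vartheta=1$. Hence
\begin{equation}\label{eq:mu}
\omega_\Sigma/\omega_\Sigma^\vartheta=\mu^2 .
\end{equation}
With $K=E\times E$, these two formulas also hold when $\omega=1$.

\section{Residual representations of quasi-split $E_6$}\label{sec:E6}

In Sections~\ref{sec:E6}--\ref{sec:AI}, $\pi$ is a cuspidal representation in the tempered spectrum of $G$.

\subsection{Eisenstein series}
Let $\mathbf G$ be the simply connected quasi-split group of type $E_6$ attached to $E/F$. Let $\gamma_0$ be its highest root and $M$ the Levi subgroup of its Heisenberg parabolic subgroup. The Lie algebra of the dual unipotent radical has two graded pieces, of dimensions $20$ and $1$. The dual of $\mathbf G$ is adjoint, so $\widehat M$ acts faithfully on the first piece. The pinned involution fixes the simple root vector in that piece. It follows that ${}^LM$ is the quotient of ${}^LG$ by
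\[
\ker(\e3|_{\widehat G})=\{\zeta(z)\},\qquad \zeta(z)=(zI_6,z^{-3}),
\]
and that the two pieces are $\e3$ and its similitude character. Dually,
\[
M=\{g\in G:\det g=\lambda(g)^3\},\qquad \gamma_0=\lambda,\qquad \gamma_0^\vee(z)=zI_6 .
\]
The reflection $w_0$ in $\gamma_0$ acts on $M$ by $g\mapsto\lambda(g)^{-1}g$.

Let $\pi_M$ be an irreducible constituent of the restriction of the forms in $\pi$ to $M(\BA)$, chosen generic if $\pi$ is. Then $w_0\pi_M\cong\pi_M\otimes\omega^{-1}$. Consider the Eisenstein series on $\mathbf G(\BA)$ induced from $\pi_M\otimes|\lambda|^s$. Its intertwining operator is
\begin{equation}\label{eq:GK}
\frac{L^S(s,\pi,\e3)\,L^S(2s,\omega)}{L^S(1+s,\pi,\e3)\,L^S(1+2s,\omega)}\ \bigotimes_{v\in S}A_v(s)
\end{equation}
on vectors that are spherical outside $S$. The local operators $A_v(s)$ are meromorphic and do not vanish identically at any point. In particular $L^S(s,\pi,\e3)$ is meromorphic.

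By Langlands' theory \cite[IV.1, IV.3]{MW}, the Eisenstein series is holomorphic on $\Re(s)=0$. In $\Re(s)>0$ it has the same poles as \eqref{eq:GK}. These are simple and have square-integrable residues, and a pole at $s_0$ forces $\pi_M\otimes|\lambda|^{i\Im s_0}$ to be $w_0$-invariant. We conclude:
\begin{itemize}
\item[(R)] \emph{Let $\Re(s_0)\geq1$. If $L^S(s,\pi,\e3)$ has a pole at $s_0$ and none at $s_0+1$, then the pole is simple, $s_0$ is real, $\omega^2=1$ and $\pi_M\cong\pi_M\otimes\omega$. Moreover, the Eisenstein series has a nonzero square-integrable residue at $s_0$ that is spherical outside $S$.}
\end{itemize}

The next lemma uses the twisting argument of Kim and Shahidi \cite{KS}.

\begin{lm}\label{lm:twist}
\begin{enumerate}
\item If $\pi$ is generic and $\omega^2\ne1$, then $L^S(s,\pi,\e3)$ is holomorphic and nonzero for $\Re(s)\geq1$.
\item For any $\pi$ and almost all $v$, the eigenvalues of $\e3(t_v)$ have absolute value less than $q$.
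\end{enumerate}
\end{lm}

\begin{proof}
(1) Holomorphy follows from (R), moving left from the half-plane of convergence. The Eisenstein series is holomorphic for $\Re(s)\geq0$. Its Whittaker coefficient is a product of local Jacquet integrals, which can be made nonzero at any given point, divided by $L^S(1+s,\pi,\e3)L^S(1+2s,\omega)$ \cite{Sh81}. The last factor is entire, so the first has no zero.

(2) By Lemma~\ref{lm:sign}(1), the absolute values depend only on the base change. So we may assume that $\pi$ is generic and, after a twist of finite order, that $\omega^2\ne1$. Apply (1) to $S$ and to $S\cup\{v\}$. It shows that $L(s,\pi_v,\e3)$ has no pole with $\Re(s)\geq1$.
\end{proof}

\subsection{A local inequality}
Fix $v\notin S$ and a hyperspecial subgroup $\CK$ of $\mathbf G(F_v)$. The relative root system has type $E_6$ or $F_4$. Let $\Delta$ be the set of long roots, which in type $E_6$ means all roots. These are the roots with one-dimensional root subgroup. In type $F_4$ they are the Galois-fixed absolute roots, and they form a system of type $D_4$.

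\begin{lm}\label{lm:positive}
Let $\nu$ be an unramified character of the maximal torus of $\mathbf G(F_v)$. Suppose that a unitary representation has a nonzero $\CK$-fixed vector with the same Hecke eigenvalues as the principal series $I(\nu)$. Then
\begin{equation}\label{eq:positive}
\prod_{\gamma\in\Delta}\bigl(1-q^{-1}\nu(\gamma^\vee(\varpi))\bigr)\geq0 .
\end{equation}
\end{lm}

This is a signature test on one $\CK$-type, in the manner of Barbasch and Moy \cite{BM}. The element $h$ below is a form of Macdonald's symmetrizer \cite[Chapter 5]{Mac}.

\begin{proof}
Write the Iwahori--Hecke algebra in Bernstein's presentation $\CH=\CH_0\otimes\BC[\Lambda]$ \cite[\S3]{Lu}. Here $\Lambda$ is the cocharacter lattice of the maximal split torus, and $\BC[\Lambda]$ has basis $\theta_x$, $x\in\Lambda$. The algebra $\CH_0$ has generators $T_i$ with $(T_i-q_i)(T_i+1)=0$. Each $T_i$ commutes with the elements of $\BC[\Lambda]$ fixed by the simple reflection $s_i$. If the simple root $\gamma_i$ is long, then $q_i=q$ and
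\[
fT_i=T_if^{s_i}+(q-1)\frac{f-f^{s_i}}{1-u},\qquad u=\theta_{-\gamma_i^\vee},\quad f\in\BC[\Lambda].
\]

Let $\mathbf e\in\CH_0$ be the idempotent of the character $T_i\mapsto q_i$, that is, the projector onto $\CK$-fixed vectors. Let $\mathbf e'$ be the idempotent of the character which sends $T_i$ to $-1$ if $\gamma_i$ is long and to $q_i$ if $\gamma_i$ is short. The half sum $\varrho$ of the $\gamma^\vee$ with $\gamma\in\Delta^+$ lies in $\Lambda$, because in $E_6$ and in $D_4$ the half sum of the positive roots lies in the root lattice. Put
\[
D=\theta_\varrho\prod_{\gamma\in\Delta^+}(1-q^{-1}\theta_{-\gamma^\vee}),\qquad h=\mathbf e'D .
\]
If $\gamma_i$ is short, then $D^{s_i}=D$, so $hT_i=q_ih$. If $\gamma_i$ is long, then $D^{s_i}=D\,(1-qu)/(u-q)$, and
\[
hT_i=\mathbf e'\Bigl(-D^{s_i}+(q-1)\frac{D-D^{s_i}}{1-u}\Bigr)=qh .
\]
Thus $h=h\mathbf e$, and $h^*h$ lies in the spherical Hecke algebra. Its eigenvalue $B(\nu)$ on the spherical vector of $I(\nu)$ is a Laurent polynomial in $\nu$. Under the hypothesis of the lemma, $B(\nu)\geq0$.

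It remains to compute $B$, and it suffices to do so for unitary $\nu$. The Iwahori-fixed vectors of $I(\nu)$ form a free $\CH_0$-module on a vector $f_0$ which is supported on one Bruhat cell and whose restriction to $\CK$ is independent of $\nu$. The algebra $\BC[\Lambda]$ acts on $f_0$ by a character $\nu'$, equal to $\nu$ up to inversion and the Weyl group. The spherical vector is $\mathbf ef_0$, and
\[
h\mathbf ef_0=hf_0=D(\nu')\,\mathbf e'f_0 .
\]
Hence $B(\nu)=C|D(\nu')|^2$, where $C=\|\mathbf e'f_0\|^2/\|\mathbf ef_0\|^2>0$ does not depend on $\nu$. For unitary $\nu$, the number $|D(\nu')|^2$ is the product in \eqref{eq:positive}.
\end{proof}

\subsection{Local consequences of a pole}

\begin{pro}\label{pro:local}
Suppose that $L^S(s,\pi,\e3)$ has a pole at $s=1$. Then the pole is simple, $\omega^2=1$ and $\Pi\cong\Pi\otimes\omega_E$. Moreover, at almost all inert places $v$,
\begin{equation}\tag{$*$}\label{eq:star}
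P_v(X)=P_v(-X)\ \text{ if }\omega_v\ne1,\qquad\text{and}\qquad \eqref{eq:G2}\text{ holds if }\omega_v=1 .
\end{equation}
\end{pro}

\begin{proof}
By Lemma~\ref{lm:twist}(2), the Euler product converges for $\Re(s)>2$. Let $s_0\in\{1,2\}$ be the largest integer at which there is a pole. Then (R) applies.

Take $v\notin S$ with $\omega_v=1$, and apply Lemma~\ref{lm:positive} to the residue. The long roots of $\mathbf G$ are those of $M$, the roots $\pm\gamma_0$, and, up to sign, the roots whose coroots are the Frobenius-fixed weights of $\e3$. So \eqref{eq:positive} reads
\[
C_v\cdot(1-q^{-1-2s_0})(1-q^{2s_0-1})\cdot P_v(q^{-1-s_0})\,P_v(q^{s_0-1})\geq0 .
\]
Here $C_v=\prod_z(1-q^{-1}z)$, where $z$ runs over the $x_i^{\pm1}$, $1\leq i\leq 3$, if $v$ is inert, and over the thirty ratios of Satake eigenvalues on $\GL_6(F_v)$ if $v$ is split. The multiset of the $z$ is stable under complex conjugation, and $|z|<q$ by the Jacquet--Shalika bound for $\Pi$. Thus $C_v>0$. By Lemma~\ref{lm:twist}(2), the real polynomial $P_v$ is positive on $[0,q^{-1}]$. Since $1-q^{2s_0-1}<0$, we get
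\[
P_v(q^{s_0-1})\leq0 .
\]
As $P_v$ is palindromic, $P_v(q)>0$. There are infinitely many $v$ with $\omega_v=1$, so $s_0=1$, and the pole at $1$ is simple. If $v$ is inert, $P_v(1)\leq0$ and Lemma~\ref{lm:sign}(2) give \eqref{eq:G2}.

Now use $\pi_M\cong\pi_M\otimes\omega$. If $\omega_v\ne1$, then $\e3(t_v)$ is conjugate to its negative, so $P_v$ is even by \eqref{eq:PQ}. This proves \eqref{eq:star}. If $v$ is split and $t_v=(g,a)$, then $(g,\omega(\varpi)a)$ is conjugate to $(zg,z^{-3}a)$ for some $z$. Hence $g$ is conjugate to $zg$, and so to $z^3g=\omega(\varpi)g$. At inert places outside $S$, $\omega_E$ is trivial. Strong multiplicity one for isobaric representations gives $\Pi\cong\Pi\otimes\omega_E$.
\end{proof}

\section{Poles of the base change $L$-function}\label{sec:count}

This section proves the following statement.

\begin{pro}\label{pro:shape}
Suppose that $L^S(s,\pi,\e3)$ has a pole at $s=1$. Then $\omega$ is a nontrivial quadratic character. Moreover $\Pi=\AI(\Sigma)$, where $\Sigma$ is an isobaric representation of $\GL_3(\BA_K)$ whose cuspidal summands are distinct and conjugate symplectic for $K/L$, and $\omega_\Sigma\eta_K=1$.
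\end{pro}

\subsection{Counting poles}
Let $m$ be the order of the pole of \eqref{eq:bcL} at $s=1$. By Proposition~\ref{pro:local}, the two factors on the right of \eqref{eq:bcL} have $p=1$ and $p=m-1$. For a character $\nu$ with $\nu^2=1$, put
\[
R_\nu(s)=\frac{L^S(s,\nu)^2\,L^S(s,\Pi,\As\otimes\nu)}{L^S(s,\nu\delta)^2\,L^S(s,\Pi,\As\otimes\nu\delta)} .
\]
Its Euler factors at split places are $1$. At an inert place the factor is
\[
\left(\frac{(1+X)^2\prod_{i}(1+x_iX)(1+x_i^{-1}X)}{(1-X)^2\prod_{i}(1-x_iX)(1-x_i^{-1}X)}\right)^{\nu(\varpi)} .
\]
Therefore \eqref{eq:PQ} and \eqref{eq:star} give
\[
\left(\frac{L^S(s,\pi,\e3)}{L^S(s,\pi,\e3\otimes\delta)}\right)^2=R_1(s)R_\omega(s).
\]
In $R_\nu$, the Rankin--Selberg factors between different summands of $\Pi$ cancel. In particular $p(R_1)=2-k$, and so
\begin{equation}\label{eq:count}
2(2-m)=2-k+p(R_\omega).
\end{equation}

\subsection{The case $\omega_E=1$}
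Here $\omega$ is $1$ or $\delta$. Since $R_\delta=R_1^{-1}$, \eqref{eq:count} gives $m=k$ or $m=2$, respectively. In both cases $m\geq1$.

\begin{lm}\label{lm:split}
Let $\Pi$ be an isobaric sum of distinct unitary cuspidal representations, of total degree $6$, and let $\omega_\Pi\eta^2=1$. If $L^S(s,\Pi,\e3\otimes\eta)$ has a pole at $s=1$, then $\Pi=\Sigma_1\boxplus\Sigma_2$ with $\Sigma_i$ of degree $3$ and $\omega_{\Sigma_i}\eta=1$.
\end{lm}

\begin{proof}
Suppose first that there is some decomposition $\Pi=\Sigma_1\boxplus\Sigma_2$ into degrees $3$ and $3$, and that $\mu_1=\omega_{\Sigma_1}\eta\ne1$. By \eqref{eq:AIL}, there are cuspidal summands $\rho_i$ of $\Sigma_i$, of some degree $n$, with $\rho_1\cong\rho_2\otimes\mu_1$. By \eqref{eq:mu}, $\omega_{\Sigma_1}/\omega_{\Sigma_2}=\mu_1^2$. If $n=3$, then $\mu_1^3=\mu_1^2$, a contradiction. If $n=2$, the remaining characters in $\Sigma_1$ and $\Sigma_2$ are equal, again a contradiction. If $n=1$, exchanging $\rho_1$ and $\rho_2$ gives the required decomposition.

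The types $(n_1,\dots,n_k)$ with no decomposition into $3+3$ are $(6)$, $(5,1)$, $(4,1,1)$, $(4,2)$ and $(2,2,2)$. We show that they have no pole.

For type $(6)$, Ginzburg and Rallis \cite{GR} proved that a pole at $1$ requires $\omega_\Pi\eta^2$ to be a nontrivial quadratic character; see also \cite{Y}.

For type $(5,1)$, the $L$-function is a product of twisted exterior square $L$-functions of $\Pi_1$ and $\Pi_1^\vee$. These have no pole at $1$, since the degree $5$ is odd.

For type $(4,1,1)$, a pole must come from $L^S(s,\Pi_1,\e2\otimes\Pi_j\eta)$ with $j=2$ or $3$. Then $\omega_{\Pi_1}\Pi_j^2\eta^2=1=\omega_{\Pi_1}\Pi_2\Pi_3\eta^2$, so $\Pi_2=\Pi_3$, which is excluded.

For types $(4,2)$ and $(2,2,2)$, the claim is known from \cite[Proposition 8.1]{CG} and \cite{I}; here is a short proof. Let $A=\e2\Pi_1$ or $A=\Pi_1\boxtimes\Pi_2$, respectively. This is an isobaric sum of unitary cuspidal representations \cite{K03,R}. Put $\rho=(\Pi_k\otimes\eta)^\vee$. Its central character $\nu$ equals $\omega_{\Pi_1}$ or $\omega_{\Pi_1}\omega_{\Pi_2}$, respectively. A pole must come from $L^S(s,A\times\rho^\vee)$, so $A=\rho\boxplus A'$. Then
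\[
L^S(s,A,\e2\otimes\nu^{-1})=\zeta_E^S(s)\,L^S(s,\rho^\vee\times A')\,L^S(s,A',\e2\otimes\nu^{-1})
\]
has a pole at $1$. But the left side equals $L^S(s,\Pi_1,\Ad)$ or $L^S(s,\Pi_1,\Ad)L^S(s,\Pi_2,\Ad)$, and $L^S(s,\Pi_i,\Ad)=L^S(s,\Pi_i\times\Pi_i^\vee)/\zeta_E^S(s)$ is finite at $1$.
\end{proof}

Apply the lemma to the base change of $\pi$, and restrict $\omega_{\Sigma_1}\eta=1$ to $\BA^\times$. The summands of $\Sigma_1$ are conjugate symplectic, so we get $\delta^3\omega=1$. Thus $\omega=\delta$, and $\Sigma=(\Sigma_1,\Sigma_2)$ satisfies Proposition~\ref{pro:shape}.

\subsection{The case $\omega_E\ne1$}
Now $K$ is a biquadratic extension of $F$. Since $\Pi\cong\Pi\otimes\omega_E$, it follows from \cite[Chapter 3]{AC} that $\Pi=\AI(\Sigma)$ with $\Sigma=\boxplus_j\Sigma_j$ and $\Sigma_j$ cuspidal. The representation $\AI(\Sigma_j)$ is one of the $\Pi_i$ if $\Sigma_j\not\cong\Sigma_j^\vartheta$, and is the sum of two of them otherwise. We are free to replace any $\Sigma_j$ by $\Sigma_j^\vartheta$. As the $\Pi_i$ are distinct, $\Sigma_j$ is different from $\Sigma_i$ and from $\Sigma_i^\vartheta$ for $i\ne j$.

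For any Hecke character $\nu$ of $F$,
\begin{equation}\label{eq:Asai}
L^S(s,\AI(\Sigma_j),\As\otimes\nu)=L^S(s,\Sigma_j,\As_{K/E^+}\otimes\nu_{E^+})\,L^S(s,\Sigma_j,\As_{K/L}\otimes\nu_L).
\end{equation}
For $\nu=1$ this is proved place by place in \cite[\S6.2]{Z}, and the twist only replaces $X$ by $\nu(\varpi)X$. Note that $\omega_{E^+}=1$, $\delta_{E^+}=\delta_{K/E^+}$ and $\omega_L=\delta_L=\delta_{K/L}$.

Taking $\nu=1$ shows that $\Sigma_j$ is conjugate orthogonal for neither $K/E^+$ nor $K/L$. Let $a_j=1$ if $\Sigma_j$ is conjugate symplectic for $K/E^+$, and $a_j=0$ otherwise. Define $b_j$ in the same way for $K/L$. Taking $\nu=\delta$ gives
\[
a_j+b_j=1\ \text{ if }\Sigma_j\not\cong\Sigma_j^\vartheta,\qquad a_j=b_j=1\ \text{ if }\Sigma_j\cong\Sigma_j^\vartheta .
\]
In particular $k=\sum_j(a_j+b_j)$. Taking $\nu=\omega$ and $\nu=\omega\delta$ gives $p(R_\omega)=\sum_j(b_j-a_j)$. So \eqref{eq:count} becomes $m=1+\sum_ja_j$. Comparing with \eqref{eq:AIL}, we obtain
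\begin{equation}\label{eq:balance}
1+\sum_ja_j=p(L^S(s,\mu))+\#\{(i,j):\Sigma_i^\vartheta\otimes\mu\cong\Sigma_j\}.
\end{equation}

We claim that $\mu=1$ for some choice of $\Sigma$. Suppose not. Then there is a pair $(i,j)$ with $\Sigma_i^\vartheta\otimes\mu\cong\Sigma_j$. Each possibility leads to a contradiction.
\begin{enumerate}
\item Let $i=j$, with $\Sigma_i$ of degree $1$. Replacing $\Sigma_i$ by $\Sigma_i^\vartheta$ makes $\mu$ trivial.
\item Let $i=j$, with $\Sigma_i$ of degree $3$. By \eqref{eq:mu}, $\mu^3=\mu^2$, so $\mu=1$.
\item Let $i=j=1$, with $\Sigma_1$ of degree $2$. Then $\omega_{\Sigma_1}/\omega_{\Sigma_1}^\vartheta=\mu^2$, so the character $\Sigma_2$ is $\vartheta$-invariant by \eqref{eq:mu}. Hence $a_2=1$, and \eqref{eq:balance} requires a second pair. It can only be $(2,2)$, which is case (1).
\item Let $(i,j)=(1,2)$. Then $\Sigma$ is a sum of three characters, and $\Sigma_3^{-1}=\Sigma_1\Sigma_1^\vartheta\eta_K$ is $\vartheta$-invariant. Hence $a_3=1$, that is, $\Sigma_3|_{\BA_{E^+}^\times}=\delta_{K/E^+}$. On the other hand, $\Sigma_1$ restricts to $\delta_{E^+}$ or to $\delta_L$, so it is trivial on $\BA^\times$. For $x\in\BA_{E^+}^\times$ we get $\Sigma_3(x)^{-1}=\Sigma_1(N_{E^+/F}x)\,\omega(N_{E^+/F}x)=1$.
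\end{enumerate}

So we may assume that $\mu=1$. Then \eqref{eq:balance} says that $\sum_ja_j$ is the number of $\vartheta$-invariant $\Sigma_j$. Each of these has $a_j=b_j=1$. Hence the others have $a_j=0$ and $b_j=1$. This completes the proof of Proposition~\ref{pro:shape}. \qed

\section{Unitary automorphic induction and the criterion}\label{sec:AI}

\subsection{The $L$-homomorphism}\label{sec:Lhom}
Fix a quadratic field $E^+$. Put $\omega^+=\delta_{E^+/F}$ and $G'=\GU^\circ_{K/L}(3)$. We adapt the construction of \cite[\S6.1]{Z}. The dual group is $\widehat{G'}=\GL_3(\BC)\times\GL_3(\BC)\times\GL_1(\BC)$. An element $w\in W_F$ acts on it by
\[
(g,h,a)\mapsto(g^*,h^*,a\det g\det h),\qquad g^*=\Phi_3\,{}^tg^{-1}\Phi_3^{-1},
\]
if $\delta(w)=-1$, and it interchanges the first two factors if $\omega^+\delta(w)=-1$.

Embed $\widehat{G'}$ block diagonally in $\widehat G$, and put $\varepsilon=\bigl(\bigl(\begin{smallmatrix}&I_3\\ I_3&\end{smallmatrix}\bigr),1\bigr)$. Then
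\begin{equation}\label{eq:relations}
\sigma(g,h,a)=(h^*,g^*,a\det g\det h),\qquad\sigma(\varepsilon)=\zeta(-1)\varepsilon,\qquad\sigma(\zeta(z))=\zeta(z^{-1}).
\end{equation}
Choose a unitary Hecke character $\xi$ of $E$ with $\xi|_{\BA^\times}=\omega^+$, and an element $w_c\in W_F\smallsetminus W_E$. Let $\varepsilon_w=1$ if $\omega^+(w)=1$, and $\varepsilon_w=\varepsilon$ otherwise. Extend the embedding by
\[
w\mapsto\zeta(\xi(w))\varepsilon_w\rtimes w\quad(w\in W_E),\qquad w_c\mapsto\varepsilon_{w_c}\rtimes w_c .
\]
By class field theory, $\xi(w_c^2)=\omega^+(w_c)$ and $\xi(w_cww_c^{-1})=\omega^+(w)\xi(w)^{-1}$. Together with \eqref{eq:relations}, this shows that we have defined an $L$-homomorphism
\[
{}^Li_{L/F,\xi}\colon{}^LG'\longrightarrow{}^LG .
\]
We say that $\pi$ is an \emph{automorphic induction} $i_{L/F,\xi}(\tau)$ if $t_v$ is the image of the Satake parameter of $\tau_v$ for almost all $v$. Theorem~\ref{thm:main} holds for every choice of $\xi$.

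The center of $G'$ is $Z'=\{z\in\Res_{K/F}\BG_m:zz^\beta\in\BG_m\}$. Multiplication gives an isomorphism
\[
(\Res_{E/F}\BG_m\times\Res_{E^+/F}\BG_m)/\BG_m\cong Z' .
\]
Indeed, over $\bar F$ both sides consist of the $2\times2$ matrices of rank one with nonzero entries. Let $\RU_3$ be the kernel of $\lambda$ in $G'$, a unitary group over $L$. For $g\in G'$, the element $\det g/\lambda(g)$ of $Z'$ has the same multiplier as $g$. So $G'=Z'\cdot\RU_3$ on rational and on adelic points. A cuspidal representation $\tau$ of $G'(\BA)$ is therefore a cuspidal representation $\tau_0$ of $\RU_3(\BA_L)$ together with an automorphic character $\omega_\tau$ of $Z'(\BA)$ extending $\omega_{\tau_0}$.

The base change of $\tau$ is $\tau_K\otimes\eta'$, where $\eta'=(\omega_\tau|_{\BA_E^\times})^c$. The center of $\RU_3(\BA_L)$ consists of the elements $x/x^\beta$ with $x\in\BA_K^\times$, and $\omega_{\tau_0}(x/x^\beta)=\omega_{\tau_K}(x)$. Since $xx^\alpha=(x/x^\beta)\cdot(N_{K/E}x)^c$, the condition that $\omega_\tau$ extends $\omega_{\tau_0}$ is
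\begin{equation}\label{eq:center}
\omega_\tau\circ N_{K/E^+}=\omega_{\tau_K}\eta'_K .
\end{equation}
Restricting ${}^Li_{L/F,\xi}$ to $W_E$, we see that the images of the Satake parameters of $\tau$ have base change $\Pi\otimes\eta$, where
\begin{equation}\label{eq:bcAI}
\Pi=\AI(\Sigma),\qquad\Sigma=\tau_K\otimes\xi_K,\qquad\eta=\eta'\xi^{-3}.
\end{equation}
The right side of \eqref{eq:center} is thus $\mu=\omega_\Sigma\eta_K$.

On the plane spanned by $e_{123}$ and $e_{456}$, the element $(g,h,a)$ acts by $\diag(a\det g,a\det h)$, and $W_F$ permutes the two vectors through $\omega^+$. This is the homomorphism dual to $\Res_{E^+/F}\BG_m\subset Z'$, and it sends $\tau$ to $i_F(\omega_\tau)$. The function $L(s,i_F(\omega_\tau))$ has a pole at $s=1$ exactly when
\begin{equation}\label{eq:trivial}
\omega_\tau|_{\BA_{E^+}^\times}=1 .
\end{equation}

\begin{lm}\label{lm:star}
If \eqref{eq:trivial} holds, then the images $t_v$ of the Satake parameters of $\tau$ have similitude character $\omega=\omega^+$ and satisfy \eqref{eq:star}.
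\end{lm}

\begin{proof}
On the above plane, $t_v$ acts as the Frobenius element in $\Ind_{W_{E^+}}^{W_F}1$. The plane is nondegenerate for the wedge pairing, so the determinant $\omega^+(\varpi)$ is the similitude factor.

Let $v$ be inert. If $\omega_v^+=1$, then $t_v$ can be taken to be a diagonal element times $\sigma$, and it fixes $e_{123}$. So $P_v(1)=0$, which implies \eqref{eq:G2} as in Lemma~\ref{lm:sign}. If $\omega^+_v\ne1$, then $t_v$ interchanges $\e{i}V_1\otimes\e{3-i}V_2$ and $\e{3-i}V_1\otimes\e{i}V_2$ for every $i$. So $\e3(t_v)$ is conjugate to its negative, and $P_v$ is even.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{thm:criterion}
Let $\pi$ be a cuspidal representation in the tempered spectrum of $G$. Then $L^S(s,\pi,\e3)$ has a pole at $s=1$ if and only if \textup{(a)} and \textup{(b)} hold. In that case the pole is simple, $\tau$ may be chosen generic, and \eqref{eq:factor} holds.
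\end{thm}

\begin{proof}
Assume (a) and (b). By \eqref{eq:center} and \eqref{eq:trivial}, $\mu=1$. As $\xi_K$ is trivial on $\BA_{E^+}^\times$, we may replace $\tau_K$ by $\Sigma$ in \eqref{eq:factor}. Since $\Sigma^\alpha\cong(\Sigma^\vartheta)^\vee$, formula \eqref{eq:AIL} shows that the two sides of \eqref{eq:factor} have the same base change to $E$, place by place. So their Euler factors agree at split places. At an inert place, the two Euler factors $f(X)$ have the same product $f(X)f(-X)$.

They also have the same quotient $f(X)/f(-X)$, by \eqref{eq:PQ} and Lemma~\ref{lm:star}. Indeed, if $\omega_v\ne1$, then $v$ is inert in $E^+$, and both quotients are $1$. If $\omega_v=1$, then $E^+$ has two places above $v$, both inert in $K$. The Satake eigenvalues of $\Sigma$ at these places are together the $x_i^{\pm1}$. So the inverse of the factor on the right of \eqref{eq:factor} is the polynomial \eqref{eq:G2} times a polynomial in $X^2$.

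This proves \eqref{eq:factor}. The Asai $L$-function does not vanish at $1$, so there is a pole. It is simple by Proposition~\ref{pro:local}.

Conversely, suppose that there is a pole. Proposition~\ref{pro:shape} gives (a) and a representation $\Sigma$. Since $\xi_K|_{\BA_L^\times}=\delta_{K/L}$, the summands of $\Sigma\otimes\xi_K^{-1}$ are distinct and conjugate orthogonal for $K/L$. By descent, $\Sigma\otimes\xi_K^{-1}$ is the base change of a generic cuspidal representation $\tau_0$ of $\RU_3(\BA_L)$.

The character $\eta'=\eta\xi^3$ is trivial on $\BA^\times$. So there is an automorphic character $\omega_\tau$ of $Z'(\BA)$ which equals $\eta'^c$ on $\BA_E^\times$ and is trivial on $\BA_{E^+}^\times$. It satisfies \eqref{eq:center}, because $\mu=1$. We obtain a generic cuspidal representation $\tau$ of $G'(\BA)$ satisfying \eqref{eq:trivial}.

By \eqref{eq:bcAI}, the images of the Satake parameters of $\tau$ have the same base change as those of $\pi$. Both families satisfy \eqref{eq:star}, by Lemma~\ref{lm:star} and Proposition~\ref{pro:local}. At an inert place the two polynomials $P_v$ agree up to $X\mapsto-X$, so \eqref{eq:star} makes them equal. Lemma~\ref{lm:sign}(1) now shows that $\pi$ is an automorphic induction $i_{L/F,\xi}(\tau)$.
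\end{proof}

\subsection{Example}
Let $E^+\ne E$. By the commutative diagram in \cite[\S6.1]{Z}, an automorphic induction from $\GU^\circ_{K/E^+}(3)$ in the sense of that paper has $\Pi=\AI(\Sigma')$ with $\Sigma'^\alpha\cong\Sigma'^\vee$. The next proposition therefore contradicts \cite[Conjecture 1.2]{Z} as stated.

\begin{pro}\label{pro:example}
For every quadratic extension $E^+\ne E$ of $F$, there is a generic cuspidal representation $\pi$ of $G(\BA)$ with $\omega=\delta_{E^+/F}$ such that $L^S(s,\pi,\e3)$ has a pole at $s=1$, but $\Pi$ is not of the form $\AI(\Sigma')$ with $\Sigma'^\alpha\cong\Sigma'^\vee$.
\end{pro}

\begin{proof}
Let $u$ be a finite place of $K$ over a place of $F$ that splits completely. The compact group $\mathcal O_u^\times\times\mathcal O_{\vartheta u}^\times$ embeds in $\BA_K^\times/K^\times\BA_L^\times$. So this quotient has a unitary character $\nu$ such that $\nu/\nu^\vartheta$ has order greater than $6$. Put
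\[
\Sigma=\xi_K\otimes(\nu\boxplus\nu^2\boxplus\nu^{-3}),\qquad\Pi=\AI(\Sigma),\qquad\eta=\xi^{-3}.
\]
An equality $\nu^a=(\nu^\vartheta)^b$ implies $(\nu/\nu^\vartheta)^{a+b}=1$. Hence the six characters $\Sigma_j$, $\Sigma_j^\vartheta$ are distinct. They are conjugate symplectic for $K/L$. By \eqref{eq:Asai}, $\Pi$ is of the form \eqref{eq:Pi}, and $\omega_\Pi=\xi^6\omega^+_E=\eta^c/\eta$. So $\Pi\otimes\eta$ is the base change of a generic cuspidal $\pi$, with $\omega=\omega^+$.

Here $\mu=1$, so \eqref{eq:AIL} has a pole at $1$. By \eqref{eq:bcL}, after replacing $\pi$ by $\pi\otimes\delta$ if necessary, $L^S(s,\pi,\e3)$ has a pole at $1$.

If $\Pi=\AI(\Sigma')$, then $\Sigma'$ contains exactly one character from each pair $\{\Sigma_j,\Sigma_j^\vartheta\}$. Hence $(\Sigma'^\alpha)^\vee=\Sigma'^\vartheta\not\cong\Sigma'$.
\end{proof}

\section{Integral representation and the complete $L$-function}\label{sec:complete}

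In this section $\pi$ is generic and cuspidal. We show that Zhang's integral detects the poles of the local $L$-factors in $\Re(s)\geq\frac12$.

\subsection{The global zeta integral}
As in \cite{Z}, realize $G$ by the form $\bigl(\begin{smallmatrix}&w_3\\-w_3&\end{smallmatrix}\bigr)$, where $w_3$ is antidiagonal with entries $1$. Let $H=\GSp_6\subset G$, with center $Z_H$, Siegel parabolic subgroup $P$ and upper unipotent subgroup $N_H$. Whittaker functions are taken with respect to
\[
\psi_N(n)=\psi\bigl(\mathrm{Im}(n_{12}+n_{23})+n_{34}\bigr),
\]
where $\mathrm{Im}\colon E\to F$ is a linear form with kernel $F$. Put
\[
b(a)=\diag(aI_3,I_3),\quad
n(x)=\diag\bigl(I_2,\bigl(\begin{smallmatrix}1&x\\&1\end{smallmatrix}\bigr),I_2\bigr),\quad
w=\diag\bigl(I_2,\bigl(\begin{smallmatrix}&1\\-1&\end{smallmatrix}\bigr),I_2\bigr).
\]
For $A\in\GL_3$ put $m(A)=\diag(A,\det A\cdot w_3{}^t\!A^{-1}w_3)$. The Levi subgroup of $P$ is $Z_H\times m(\GL_3)$. Let $I_H(s)$ be the normalized induction of the character which is $\omega^{-1}$ on $Z_H$ and $\omega^{-1}(\det A)|\det A|^{1/2-s}$ on $m(A)$. The variable of \cite{Z} is our $2s-1$. The local integrals are
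\[
\CZ_v(s,W,\phi_s)=\int_{Z_HN_H(F_v)\backslash H(F_v)}W^\flat(h)\phi_s(h)\,dh,\qquad W^\flat(h)=\int_{F_v}W(wn(x)h)\,dx,
\]
with $\phi_s\in I_H(s)$. We use two results of \cite[\S\S2--4]{Z} on the integral $\CZ^*(s,\varphi,\phi_s)$ of $\varphi\in\pi$ against the normalized Siegel Eisenstein series.
\begin{itemize}
\item[(Z1)] For factorizable data unramified outside $S$ and $\Re(s)$ large, $\CZ^*=L^S(s,\pi,\e3)\prod_{v\in S}\CZ_v$.
\item[(Z2)] In $\Re(s)\geq\frac12$, the function $\CZ^*$ is holomorphic except for at most a simple pole at $s=1$. That pole can occur only if $\omega$ is a nontrivial quadratic character.
\end{itemize}
Eisenstein series depend continuously on smooth sections \cite{La}. So (Z2) remains true for entire families of smooth cusp forms $\varphi_s$ and smooth sections $\phi_s$.

\subsection{Reduction to a Mellin transform}
Fix a place $v$. By an \emph{entire family} $W_s$ we mean an entire function with values in the smooth Whittaker model of $\pi_v$. If $v$ is finite, we require the values to lie in a finite-dimensional subspace. Put
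\[
\Psi_0(s,W)=\int_{F_v^\times}W(b(a))|a|^{s-9/2}\,d^\times a .
\]
By the usual gauge estimates, this integral and those below converge absolutely in a right half-plane independent of $W$. The next two lemmas use techniques from \cite{JPSS}.

\begin{lm}\label{lm:mellin}
For every $W$, the function $\Psi_0(s,W)$ is a finite sum of integrals $\CZ_v(s,W_s,\phi_s)$ with entire families $W_s$ and $\phi_s$.
\end{lm}

\begin{proof}
For $j=1,2,3$ and $g\in\GL_j(F_v)$, put $m_j(g)=m(\diag(I_{3-j},g))$ and $\chi_{j,s}(g)=\omega^{-1}(\det g)|\det g|^{9/2-j-s}$. Let $N_j\subset\GL_j$ be the upper unipotent subgroup, and define
\[
\Psi_j(s,W)=\int_{N_j\backslash\GL_j}W^\flat(m_j(g))\,\chi_{j,s}(g)\,dg .
\]
We show that each $\Psi_{j-1}(s,W_s)$ is a finite sum of integrals $\Psi_j(s,W'_s)$.

We need three subgroups $Y_j\cong F_v^j$ of $\RU_6(F_v)$, consisting of unipotent matrices whose off-diagonal entries have trace zero in $E_v$. The groups $Y_1$ and $Y_2$ lie in the Siegel Levi subgroup $\GL_3(E_v)$. For $Y_1$ the entry is in position $(2,3)$, and for $Y_2$ the entries are in positions $(1,2)$ and $(1,3)$. The group $Y_3$ consists of all such elements of the Siegel unipotent radical.

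The function $g\mapsto W(wg)$ transforms on the left under the upper unipotent matrices with $n_{34}=0$ by $\psi(\mathrm{Im}(n_{12}\pm n_{24}))$. Conjugating $y\in Y_j$ to the left, we obtain, in suitable linear coordinates on $Y_j$,
\begin{align}
W(b(a)wn(x)y)&=\psi(xy)\,W(b(a)wn(x)) && (j=1),\label{eq:Y1}\\
W^\flat(m_j(g)y)&=\psi(\langle g^{-1}e_1,y\rangle)\,W^\flat(m_j(g)) && (j=2,3).\label{eq:Yj}
\end{align}
Convolve $W$ along $Y_j$ with the Fourier transform of a function $\Phi\in C_c^\infty(F_v^j)$. By \eqref{eq:Y1} and \eqref{eq:Yj}, this multiplies $W(b(a)wn(x))$ by $\Phi(x)$, or $W^\flat(m_j(g))$ by $\Phi(g^{-1}e_1)$. We also use the theorem of Dixmier and Malliavin \cite{DM}, applied to the space of entire families: such a family is a finite sum of convolutions of entire families with test functions on a given algebraic subgroup. At a finite place this is trivial.

Let $j=1$. We have $m_1(a^{-1})=a^{-1}w^{-1}b(a)w$. Rescaling $x$ gives
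\[
\Psi_1(s,W)=\int_{F_v}\int_{F_v^\times}W(b(a)wn(x))|a|^{s-9/2}\,d^\times a\,dx .
\]
Write $W_s$ as a finite sum of terms $\int\Phi(x)\pi_v(wn(x))W'_s\,dx$. The value of $\Psi_0$ on such a term is the last integral for $W'_s$, with $\Phi(x)$ inserted. By \eqref{eq:Y1}, the factor $\Phi(x)$ can be absorbed into $W'_s$.

Let $j=2$ or $3$, and let $R_j\subset\GL_j$ be the stabilizer of $e_1$. Then $g\mapsto g^{-1}e_1$ identifies $R_j\backslash\GL_j$ with $F_v^j\smallsetminus\{0\}$, and
\[
\Psi_j(s,W)=\int_{R_j\backslash\GL_j}\Psi_{j-1}(s,\pi_v(m_j(g))W)\,\chi_{j,s}(g)\,dg .
\]
Write $W_s$ as a finite sum of terms $\int f(g)\pi_v(m_j(g))W'_s\,dg$ with $f\in C_c^\infty(\GL_j(F_v))$. The functional $\Psi_{j-1}$ is equivariant under $R_j$. Integrating first over $R_j$, we see that its value on such a term is the last integral for $W'_s$, with a factor $\Phi_s(g^{-1}e_1)$ inserted. Here $\Phi_s\in C_c^\infty(F_v^j\smallsetminus\{0\})$ is entire in $s$ and supported in a fixed compact set. By \eqref{eq:Yj}, it can be absorbed into $W'_s$.

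Finally, $\CZ_v(s,W,\phi_s)=\int_{P\backslash H}\Psi_3(s,\pi_v(h)W)\phi_s(h)\,dh$. Write $W_s$ as a finite sum of terms $\pi_v(f)W'_s$ with $f\in C_c^\infty(H(F_v))$. Then $\Psi_3(s,\pi_v(f)W'_s)=\CZ_v(s,W'_s,\phi_s)$, where $\phi_s$ is the projection of $f$ to $I_H(s)$.
\end{proof}

\begin{lm}\label{lm:test}
Let $\Re(s_0)\geq\frac12$. There is a $W$ such that $\Psi_0(s,W)$ is meromorphic on $\BC$, and $\Psi_0(s,W)/L(s,\pi_v,\e3)$ is holomorphic and nonzero at $s_0$.
\end{lm}

\begin{proof}
The standard module of the generic representation $\pi_v$ is irreducible \cite{V,HO}. So $\pi_v$ is fully induced, from a lower triangular parabolic subgroup, from a generic tempered representation twisted by a real exponent
\[
(-a_1,-a_2,-a_3,a_3,a_2,a_1),\qquad a_1\geq a_2\geq a_3\geq0 .
\]
Strong base change \cite{KK05} and the Jacquet--Shalika bound give $a_1<\frac12$.

By definition \cite[\S7]{Sh90}, $L(s,\pi_v,\e3)$ is a product of shifted tempered $L$-factors, one for each irreducible constituent of $\e3$ on the $L$-group of the Levi subgroup. If the constituent contains $e_{ijk}$, then $s$ is shifted by the sum of the coordinates $i,j,k$ of the exponent. Tempered factors have no zeros and are holomorphic for $\Re(s)>0$ \cite{HO}. All shifts are $\geq-a_1>-\frac12$, except that of $e_{123}$ when $a_2>0$ and that of $e_{124}$ when $a_2>a_3$. Only these can contribute a pole at $s_0$.

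Suppose that $\pi_v$ is induced from a representation $\pi'$ of the Levi subgroup of a standard parabolic subgroup $Q=M_QU_Q$, through the opposite parabolic subgroup. Evaluate the Jacquet integral on sections supported in the open cell (for archimedean $v$ see \cite[15.4]{Wa}). For every Whittaker function $W'$ of $\pi'$ and every $f\in C_c^\infty(U_Q(F_v))$, we obtain a Whittaker function $W$ of $\pi_v$ with
\begin{equation}\label{eq:Jacquet}
W(g)=\delta_Q^{1/2}(g)\,W'(g)\int_{U_Q(F_v)}f(u)\psi_N^{-1}(gug^{-1})\,du,\qquad g\in M_Q(F_v).
\end{equation}

If $a_2>a_3$, take $M_Q(F_v)=\GL_2(E_v)\times\GU_2(F_v)$. Embed $\GL_2(F_v)$ in it by $g\mapsto\diag(\det g\cdot I_2,g,I_2)$, so that $\diag(a,1)$ maps to $b(a)$. The restriction of $\pi'$ is a multiple of an irreducible generic representation $\rho$, and $L(s,\rho)$ is the part of $L(s,\pi_v,\e3)$ belonging to $e_{123}$ and $e_{124}$. The element $b(a)$ fixes $\psi_N|_{U_Q}$, and $\delta_Q^{1/2}(b(a))=|a|^4$. So $\Psi_0(s,W)$ can be made equal to any Hecke integral $\int W_\rho(\diag(a,1))|a|^{s-1/2}d^\times a$. The lemma follows from the local theory of $\GL_2$.

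If $a_2=a_3>0$, take for $Q$ the Siegel parabolic subgroup. Then $b(a)$ is central in $M_Q$ and acts on $\pi'$ by a character $\nu(a)$, and $L(s,\nu)$ is the factor belonging to $e_{123}$. By \eqref{eq:Jacquet} we can arrange $W(b(a))=|a|^{9/2}\nu(a)\widehat\Phi(a)$ for any $\Phi\in C_c^\infty(F_v)$. The functions $\widehat\Phi$ are dense in the Schwartz space, so the lemma follows from Tate's theory.

If $a_2=0$, then $L(s,\pi_v,\e3)$ is finite at $s_0$. Convolution along the elements $n(x)$ multiplies $W(b(a))$ by an arbitrary function in $C_c^\infty(F_v^\times)$. So $\Psi_0(s,W)$ can be made entire and nonzero at $s_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:complete}}
Let $\Re(s_0)\geq\frac12$, and choose $W_v$ for $v\in S$ by Lemma~\ref{lm:test}. Then $L(s,\pi,\e3)$ has the same order at $s_0$ as
\[
L^S(s,\pi,\e3)\prod_{v\in S}\Psi_0(s,W_v).
\]
By Lemma~\ref{lm:mellin} and (Z1), this is a finite sum of global integrals $\CZ^*(s,\varphi_s,\phi_s)$. By (Z2), $L(s,\pi,\e3)$ is holomorphic in $\Re(s)\geq\frac12$ for $s\ne1$. It is also holomorphic at $s=1$ if $\omega^2\ne1$.

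Next, no local factor has a pole at $s=1$. Given $v$, choose $\chi$ of finite order with $\chi_v=1$ and $\omega^2\chi^4\ne1$. We have just seen that $L(s,\pi\otimes\chi,\e3)$ is finite at $1$. Its partial $L$-function is nonzero there, by Lemma~\ref{lm:twist}(1). Local factors have no zeros, so $L(s,\pi_v,\e3)$ is finite at $1$.

Thus the complete and the partial $L$-function have the same order at $1$. By Theorem~\ref{thm:criterion}, there is a pole exactly when (a) and (b) hold, and it is simple.

Finally, we have the functional equation $L(s,\pi,\e3)=\epsilon(s,\pi,\e3)L(1-s,\pi^\vee,\e3)$ \cite[Theorem 7.7]{Sh90}. Since $\pi^\vee\cong\bar\pi$, the partial $L$-functions of $\pi$ and $\pi^\vee$ have the same order at $1$. The theorem follows. \qed

\section{The tempered spectrum of $\GU(V)$}\label{sec:transfer}

To reach all of the tempered spectrum we need a generic representation with the same Satake parameters, signs included. The argument follows the method of Xu \cite{Xu16,Xu18} for symplectic and orthogonal similitude groups.

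\subsection{Endoscopic input}
Let $\phi$ be the parameter \eqref{eq:Pi}, and let $S_\phi=\{\pm1\}^k$. We use three known results.
\begin{itemize}
\item[(E1)] The $\phi$-part of the discrete spectrum of $\RU(V)$ is the multiplicity-free sum of the members $\rho$ of the global packet with $\langle x,\rho\rangle=1$ for all $x\in S_\phi$. If an endoscopic group with a parameter $\phi'$ corresponds to $(\phi,x)$, then the stable character $\Theta_{\phi'_S}$ transfers to $\sum_{\rho_S}\langle x,\rho_S\rangle\Theta_{\rho_S}$ on $\RU(V)(F_S)$. See \cite[Theorems 2.5.2 and 3.2.1]{Mok} and the case of generic parameters and pure inner forms of \cite[Theorems 1.6.1 and 1.7.1]{KMSW}. The Kottwitz signs have product $1$ over $S$.
\item[(E2)] On a quasi-split unitary group over a local field, the stable virtual characters are spanned by the sums of the standard modules with a given $L$-parameter. See \cite{A96,Moe,Mok} for $p$-adic fields and \cite[Chapter 18]{ABV} for $\BR$.
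\item[(E3)] The discrete part of the trace formula has a stabilization, which can be separated according to infinitesimal characters and to Hecke eigenvalues outside $S$ \cite[\S\S3.2--3.3]{A13}.
\end{itemize}
The local packets in (E1) consist of irreducible standard modules. Their sums are stable, so they are invariant under conjugation by similitudes.

\subsection{Transfer to a generic representation}

\begin{pro}\label{pro:transfer}
Let $\pi$ lie in the tempered spectrum of $\GU(V)$. There is a generic cuspidal representation of $G(\BA)$ with the same Satake parameters as $\pi$ at almost all places.
\end{pro}

\begin{proof}
Let $\rho_0$ be an irreducible constituent of the restriction of the forms in $\pi$ to $\RU(V)(\BA)$. Let $\rho_1$ be a generic cuspidal descent of $\Pi$ to $\RU_6(\BA)$.

The iterated elliptic endoscopic groups of $G$, including $G$ itself, have the form $H=\mathrm{G}(\RU_{m_1}\times\dots\times\RU_{m_l})$ and admit $L$-embeddings \cite[\S2.3]{Mor}. Fix these, and take $S$ so large that all data are unramified outside $S$. Let $H_1\subset H$ be the kernel of the similitude character. Fix the central and infinitesimal characters of $\pi$. Let $I^H$ and $S^H$ be the parts of the discrete trace formula and of its stable version whose Hecke eigenvalues map to $(t_v)_{v\notin S}$. Define $I^{\GU(V)}$ in the same way. These are virtual characters of the groups of $F_S$-points, and (E3) gives
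\begin{equation}\label{eq:STF}
I^H=S^H+\sum_{H'\ne H}\iota(H,H')\,\mathrm{Tran}\,S^{H'},\qquad
I^{\GU(V)}=\sum_{H'}\iota(G,H')\,\mathrm{Tran}\,S^{H'} .
\end{equation}
The sums run over the elliptic endoscopic data of $H$ and of $G$, respectively. Transfer of characters commutes with restriction to the elements of similitude $1$. Indeed, matching elements have the same similitude, and the transfer factors restrict to those of the unitary groups; compare \cite[\S3]{Xu16}.

A proper Levi subgroup cannot contribute to $I^H$ or to $I^{\GU(V)}$. Otherwise $\Pi$ would have a summand $\rho\boxplus(\rho^c)^\vee$, contrary to \eqref{eq:Pi}. So these distributions are traces on parts of the discrete spectrum. Moreover, $I^H|_{H_1}$ is a sum of members of the packets of those global parameters $\phi'$ of $H_1$ which map to $\phi$.

We claim that $S^H|_{H_1}$ is a linear combination of the $\Theta_{\phi'_S}$ for these $\phi'$. By induction on $\dim H$, the first formula in \eqref{eq:STF} and (E1) show that it is a linear combination of members of their packets. It is stable, so the claim follows from (E2).

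Apply \eqref{eq:STF} and (E1) once more. There are constants $b_x$, for $x\in S_\phi$, such that $I^{\GU(V)}|_{\RU(V)}$ and $I^G|_{\RU_6}$ are both given by
\[
\sum_{\rho_S}\Bigl(\sum_{x\in S_\phi}b_x\langle x,\rho_S\rangle\Bigr)\Theta_{\rho_S},
\]
where $\rho_S$ runs over the packet of the respective group. Since $\rho_0$ and $\rho_1$ are automorphic, both have coefficient $\sum_xb_x$. For $\rho_0$ the coefficient is positive, because $\pi$ contributes to it. Hence there is a discrete automorphic representation $\pi'$ of $G(\BA)$, with Satake parameters $t_v$ outside $S$, whose restriction to $\RU_6(\BA)$ contains $\rho_1$ as an abstract representation.

If $\pi'\cong\pi'\otimes\delta$, then $x_0\mapsto-x_0$ preserves the class of $t_v$ at every inert $v\notin S$. By Lemma~\ref{lm:sign}(1), any generic cuspidal representation with base change $\Pi\otimes\eta$ has the required property.

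Otherwise $\pi'$ stays irreducible on the subgroup
\[
G(\BA)^+=\ker(\delta\circ\lambda)=G(F)\,\BA_E^\times\,\RU_6(\BA)
\]
of index two. The forms in $\pi'$ that vanish on $\RU_6(\BA)$ vanish on $G(\BA)^+$. They form a proper $G(\BA)^+$-stable subspace, which must be zero. So restriction of functions is injective on $\pi'$. By multiplicity one in (E1), its image contains the generic cusp forms of $\rho_1$. Thus $\pi'$ is generic. The forms with cuspidal restriction make up a nonzero $G(\BA)^+$-stable subspace, hence all of $\pi'$. So $\pi'$ is cuspidal.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
All assertions depend only on the Satake parameters outside $S$. By Proposition~\ref{pro:transfer}, we may assume that $\pi$ is a generic cuspidal representation of $G(\BA)$. Theorem~\ref{thm:criterion} gives the assertions about $s=1$.

Local factors have no zeros. So, by Theorem~\ref{thm:complete}, the only other possible pole of $L^S(s,\pi,\e3)$ is a simple one at $s=0$, and it requires (a) and (b). In that case \eqref{eq:factor} holds factor by factor, so almost every local factor has a pole at $s=0$. Once $S$ contains one such place, $L^S(s,\pi,\e3)$ is holomorphic at $s=0$. \qed

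\end{document}
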